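\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\PG}{PG}

\title{Matroidal Mixed Eulerian Numbers by Telescoping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formula relating contiguous matroidal mixed Eulerian numbers to the Tutte polynomial, due to Berget--Spink--Tseng and reproved by Katz--Kutler. It rests on a telescoping sum and the binomial theorem, and it takes place in the Chow ring of a single matroid. The argument also evaluates every flatly contiguous number. We then use the same methods to recover the Huh--Katz formula and the results of Katz--Kutler on descents, valuativity, and remixed Eulerian numbers.
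\end{abstract}

\maketitle

\section{Introduction}

The Eulerian numbers are the coefficients of $(1-y)^{r+1}\sum_{m\geq0}(m+1)^ry^m$, and they are also the normalized volumes of hypersimplexes. Postnikov \cite{Postnikov} passed from volumes to mixed volumes, and Berget--Spink--Tseng \cite{BST} passed from there to matroids. If $M$ is a loopless matroid of rank $r+1$ on $E=\{0,\dots,n\}$, the hypersimplexes determine classes $\gamma_k$ in the Chow ring $A^*(M)$. For a vector $v=(v_1,\dots,v_r)$ of positive integers, put
\[C_v(M)=\deg_M(\gamma_{v_1}\cdots\gamma_{v_r}),\qquad C_v(M,y)=\sum_{k\geq0}C_{v+k\mathbf{1}}(M)y^k,\]
where $\mathbf{1}=(1,\dots,1)$. Katz--Kutler \cite{KK} named the $C_v(M)$ the {\em matroidal mixed Eulerian numbers}. We take as the main theorem of \cite{KK} the following identity, first proved in \cite[Theorem~1.5]{BST}: if the entries of $v$ fill out an interval of integers beginning at $1$, then
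\begin{equation}\label{eq:main}
C_v(M,y)=T_M(1,y)\,C_v(U_{r+1,r+1},y).
\end{equation}
Here $U_{r+1,r+1}$ is the Boolean matroid, and
\[T_M(1,y)=\sum_{S\subseteq E:\ \rk(S)=r+1}(y-1)^{|S|-r-1}\]
is a specialization of the Tutte polynomial.

The proof in \cite{BST} decomposes products of the $\gamma_k$'s into symmetrized Minkowski weights, intersects these with the Bergman fan by solving a ``sliding sets'' problem, and appeals to Tutte's basis activities. The proof in \cite{KK} determines how the $\gamma_k$'s restrict to minors and pull back along deletions, derives a deletion/contraction relation, and inducts on the matroid.

We instead reach the sum over spanning sets directly. Write $\delta_k=\gamma_{k+1}-\gamma_k$, and let $z_S$ be the sum of the generators of $A^*(M)$ indexed by flats containing $S$. When the entries of $v$ fill out an interval, a telescoping sum gives the first identity below. The binomial theorem gives the second:
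\begin{align*}
\gamma_{v_1}\cdots\gamma_{v_r}&=\sum_{0\leq j<\min v}(v_1-j)\cdots(v_r-j)\,(\delta_j^r-\delta_{j-1}^r),\\
\sum_{k=0}^n\delta_k^r\,y^k&=\sum_{\varnothing\neq S\subseteq E}(y-1)^{|S|-1}z_S^r.
\end{align*}
The degree of $z_S^r$ is $(-1)^r$ if $S$ spans and is $0$ otherwise. Together, these facts yield (Theorem~\ref{t:main})
\[C_v(M,y)=T_M(1,y)\,(1-y)^{r+1}\sum_{m\geq0}(v_1+m)\cdots(v_r+m)\,y^m,\]
which contains \eqref{eq:main}. The only result imported into this proof is the existence of the degree map. It uses no minors, fans, or Poincar\'e duality.

With little further work we obtain:
\begin{enumerate}
\item\label{i:flat} a formula for $C_v(M)$ whenever $v$ is flatly contiguous (Theorem~\ref{t:main});
\item\label{i:char} the identity $\deg_M(\gamma_1^k\gamma_n^{r-k})=\mu^k(M)$ for the coefficients of the reduced characteristic polynomial (Corollary~\ref{c:char});
\item\label{i:des} the signed count of permutations computing monomials in the $\delta_k$'s, and valuativity (Theorem~\ref{t:descents} and Corollary~\ref{c:valuative});
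\item\label{i:pmd} the lopsided product formula, and the identification of remixed Eulerian numbers with degrees on projective geometries (Lemma~\ref{l:lopsided} and Theorem~\ref{t:remixed}).
\end{enumerate}
Item~\eqref{i:char} is due to Huh--Katz \cite{HuhKatz}; see \cite{Ardila} for a survey of other proofs. Items~\eqref{i:des} and~\eqref{i:pmd} are from \cite{KK}, where they are proved by equivariant localization and by restriction to minors, respectively. We have not seen item~\eqref{i:flat}, or the telescoping identity behind it, elsewhere. We do not revisit the log-concavity inequality or the tree expansion of \cite{KK}.

Several of our ingredients are known, although we prove them here. The quadratic relation in Lemma~\ref{l:quadratic} goes back to Klyachko \cite{Klyachko} and is used in both \cite{BST} and \cite{KK}. The classes $-z_S$ are the simplicial generators of Backman--Eur--Simpson \cite{BES}, and Lemma~\ref{l:nested} is the nested case of their dragon Hall--Rado formula (see also \cite{Larson}). The work closest to our use of the $\delta_k$'s is an appendix of \cite{BST}, which connects them to the reliability polynomial as a consequence of the main computation there. Our argument runs in the opposite direction. The closed form of $C_v(U_{r+1,r+1},y)$ was found in \cite{BST} and by Nadeau--Tewari \cite{NT:perm}. Other Chow-theoretic formulas for the Tutte polynomial appear in \cite{BEST,LMW}, and the latter paper gives formulas for arbitrary $v$.

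In section~\ref{s:chow}, we introduce the classes $\gamma_k$, $\delta_k$, and $z_S$. The telescoping relation is established in section~\ref{s:relation}, and the proof of \eqref{eq:main} is completed in section~\ref{s:tutte}. Sections~\ref{s:descents} and~\ref{s:designs}, which are not needed for that proof, treat descents and perfect matroid designs.

\section{Chow Rings and Classes of Degree One}\label{s:chow}

\subsection{The Chow Ring}

Unless we say otherwise, $M$ is a loopless matroid of rank $r+1\geq2$ on $E=\{0,\dots,n\}$. Following \cite{FY}, the ring $A^*(M)$ is generated over $\Q$ by a variable $x_F$ for each nonempty flat $F$, {\em including $F=E$}, subject to
\[x_Fx_G=0\quad\text{for $F,G$ incomparable},\qquad \sum_{F\ni e}x_F=0\quad\text{for $e\in E$}.\]
Sums over $F$ always range over nonempty flats. Eliminating $x_E$ gives the presentation used in \cite{AHK,BST,KK}. By \cite[Section~5]{AHK}, there is a linear map $\deg_M\colon A^r(M)\to\Q$ such that $\deg_M(x_{F_1}\cdots x_{F_r})=1$ for every flag of flats $\varnothing\subsetneq F_1\subsetneq\dots\subsetneq F_r\subsetneq E$.

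\subsection{Hypersimplex Classes and Their Differences}

For $1\leq k\leq n$, the class $\gamma_k$ comes from the support function of the hypersimplex in $\R^E$ whose vertices are the indicator vectors of the sets of size $n+1-k$. That is, its coefficient on $x_F$ is
\[-\min_{|T|=n+1-k}|F\cap T|=\min(|F|,k)-|F|,\]
and translating the polytope only adds linear relations. The sum of all the linear relations is $\sum_F|F|x_F=0$, so
\[\gamma_k=\sum_F\min(|F|,k)\,x_F.\]
We use this formula for every $k\geq0$. It gives $\gamma_k=0$ for $k=0$ and for $k>n$, in agreement with the convention of \cite{KK}. Set $\delta_{-1}=0$ and
\[\delta_k=\gamma_{k+1}-\gamma_k=\sum_{|F|>k}x_F\qquad(k\geq0).\]
Thus $\gamma_k=\delta_0+\dots+\delta_{k-1}$, and $\delta_{k-1}-\delta_k=\sum_{|F|=k}x_F$ for $k\geq1$.

\begin{lemma}\label{l:quadratic}
For all $k\geq0$, we have $\gamma_k\delta_k=\gamma_k\delta_{k-1}$.
\end{lemma}

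\begin{proof}
Since $\gamma_0=0$, it suffices to show that $\gamma_kx_G=0$ for each flat $G$ of size $k\geq1$. For any $T\subseteq E$ of size $k$, subtracting the linear relations indexed by $T$ gives
\begin{equation}\label{eq:T}
\gamma_k=\sum_F\bigl(\min(|F|,|T|)-|F\cap T|\bigr)x_F.
\end{equation}
Only flats incomparable with $T$ occur in this sum. Take $T=G$.
\end{proof}

\subsection{Simplicial Classes}

For nonempty $S\subseteq E$, put $z_S=\sum_{F\supseteq S}x_F$. We multiply these classes by growing a flag one flat at a time, as is done for $\gamma_1$ in \cite[Section~9]{AHK}.

\begin{lemma}\label{l:nested}
Let $\varnothing\neq S_1\subseteq\dots\subseteq S_r\subseteq E$. Then
\[\deg_M(z_{S_1}\cdots z_{S_r})=\begin{cases}(-1)^r&\text{if $\rk(S_i)>i$ for all $i$},\\0&\text{otherwise.}\end{cases}\]
\end{lemma}

\begin{proof}
For any $e\in S$, the linear relation indexed by $e$ gives
\[-z_S=\sum_{F\ni e,\ F\not\supseteq S}x_F.\]
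We claim that $(-1)^mz_{S_1}\cdots z_{S_m}$ is the sum of $x_{F_1}\cdots x_{F_m}$ over the flags of flats $\varnothing=F_0\subsetneq F_1\subsetneq\dots\subsetneq F_m$ satisfying
\[\min(S_i\setminus F_{i-1})\in F_i\quad\text{and}\quad S_i\not\subseteq F_i\qquad(1\leq i\leq m).\]
Indeed, given such a flag ending at $F_{m-1}$, the set $S_m\setminus F_{m-1}$ is nonempty because the $S_i$ are nested. Expand $-z_{S_m}$ using its least element $e$. A flat that contains $e$ and is comparable with $F_{m-1}$ strictly contains $F_{m-1}$, so the claim follows by induction on $m$.

When $m=r$, the flats $F_1,\dots,F_r$ are proper, so $\rk(F_i)=i$. This forces $F_i$ to be the closure of $F_{i-1}\cup\{\min(S_i\setminus F_{i-1})\}$, and there is at most one flag. This rule produces a flat $F_i$ of rank $i$ inside the closure of $S_i$. Hence the remaining condition $S_i\not\subseteq F_i$ holds exactly when $\rk(S_i)>i$.
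\end{proof}

\section{The Telescoping Relation}\label{s:relation}

Let $v=(v_1,\dots,v_r)$ be a vector of positive integers, and write $\gamma_v=\gamma_{v_1}\cdots\gamma_{v_r}$.

\begin{definition}
The vector $v$ is {\em contiguous} if every integer between $\min v$ and $\max v$ is an entry of $v$. More generally, it is {\em flatly contiguous} if every integer in that range which is the size of a flat is an entry of $v$.
\end{definition}

The idea is to make the sequence $\gamma_0,\gamma_1,\gamma_2,\dots$ linear from index $j$ onward, and then to move $j$ one step at a time.

\begin{prop}\label{p:telescope}
Let $s_j$ be the number of entries of $v$ exceeding $j$. Then
\[\gamma_v=\sum_{0\leq j<\max v}\bigl(\delta_j^{s_j}-\delta_{j-1}^{s_j}\bigr)\prod_{i:\,v_i>j}(v_i-j)\prod_{i:\,v_i\leq j}\gamma_{v_i}.\]
\end{prop}

\begin{proof}
For $j\geq-1$, set
\[P_j=\prod_{i=1}^r\ \sum_{k=0}^{v_i-1}\delta_{\min(k,j)}.\]
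Then $P_{-1}=0$ and $P_{\max v-1}=\gamma_v$, so it is enough to identify $P_j-P_{j-1}$ with the $j$th summand. If $v_i\leq j$, the $i$th factors of $P_j$ and $P_{j-1}$ both equal $\gamma_{v_i}$. If $v_i>j$, they are
\[\gamma_j+(v_i-j)\delta_j\qquad\text{and}\qquad\gamma_j+(v_i-j)\delta_{j-1},\]
respectively. Multiply out these binomials. By Lemma~\ref{l:quadratic}, each term of $P_j$ that uses $\gamma_j$ at least once equals the corresponding term of $P_{j-1}$. The difference of the two remaining terms is the $j$th summand.
\end{proof}

\begin{corollary}\label{c:contiguous}
If $v$ is flatly contiguous, then
\[\gamma_v=\sum_{0\leq j<\min v}(v_1-j)\cdots(v_r-j)\,(\delta_j^r-\delta_{j-1}^r).\]
\end{corollary}

\begin{proof}
Suppose $\min v\leq j<\max v$. The $j$th summand in Proposition~\ref{p:telescope} is a multiple of $\delta_j-\delta_{j-1}$. If $j$ is an entry of $v$, it is even a multiple of $\gamma_j(\delta_j-\delta_{j-1})=0$. Otherwise no flat has size $j$, and $\delta_j-\delta_{j-1}=0$.
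\end{proof}

\section{The Tutte and Characteristic Polynomials}\label{s:tutte}

It remains to find the degrees of the pure powers $\delta_k^r$. The next identity is a form of the classical inclusion--exclusion that expresses order statistics through minima over subsets. Its case $m=1$ corresponds to writing hypersimplexes as signed Minkowski sums of simplices \cite{ABD}.

\begin{lemma}\label{l:binomial}
For $m\geq0$, we have
\[\sum_{k=0}^n\delta_k^m\,y^k=\sum_{\varnothing\neq S\subseteq E}(y-1)^{|S|-1}z_S^m.\]
\end{lemma}

\begin{proof}
Expand each side as a sum over $m$-tuples of flats. The product $x_{F_1}\cdots x_{F_m}$ vanishes unless the $F_i$ form a chain. In that case, let $G$ be the smallest of them (with $G=E$ if $m=0$). The tuple has coefficient $1+y+\dots+y^{|G|-1}$ on the left. On the right, it has coefficient
\[\sum_{\varnothing\neq S\subseteq G}(y-1)^{|S|-1}=\frac{y^{|G|}-1}{y-1}.\qedhere\]
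\end{proof}

\begin{theorem}\label{t:main}
Write $(1-y)^{r+1}T_M(1,y)=\sum_jt_jy^j$. If $v$ is flatly contiguous, then
\begin{equation}\label{eq:explicit}
C_v(M)=\sum_{0\leq j<\min v}t_j\,(v_1-j)\cdots(v_r-j).
\end{equation}
If $v$ is contiguous and $\min v=1$, then
\begin{align*}
C_v(M,y)&=T_M(1,y)\,(1-y)^{r+1}\sum_{m\geq0}(v_1+m)\cdots(v_r+m)\,y^m\\
&=T_M(1,y)\,C_v(U_{r+1,r+1},y).
\end{align*}
\end{theorem}

\begin{proof}
By Lemmas~\ref{l:binomial} and~\ref{l:nested},
\begin{equation}\label{eq:powers}
\sum_{k\geq0}\deg_M(\delta_k^r)\,y^k=(-1)^r\sum_{\rk(S)=r+1}(y-1)^{|S|-1}=(1-y)^r\,T_M(1,y).
\end{equation}
Multiplying by $1-y$ shows that $\deg_M(\delta_j^r-\delta_{j-1}^r)=t_j$. Now \eqref{eq:explicit} follows by taking degrees in Corollary~\ref{c:contiguous}.

If $v$ is contiguous with $\min v=1$, then \eqref{eq:explicit} applies to every $v+k\mathbf{1}$ and gives
\[C_{v+k\mathbf{1}}(M)=\sum_{j+m=k}t_j\,(v_1+m)\cdots(v_r+m).\]
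This is the first formula for $C_v(M,y)$. The second follows by applying the first to $U_{r+1,r+1}$, for which $T_{U_{r+1,r+1}}(1,y)=1$.
\end{proof}

\begin{example}
For $v=(1,2,\dots,r)$, the sum over $m$ is $r!/(1-y)^{r+1}$. Therefore $C_v(M,y)=r!\,T_M(1,y)$.
\end{example}

\begin{example}[The Fano plane]
Here $r=2$ and $T_M(1,y)=8+10y+6y^2+3y^3+y^4$, so $\sum_jt_jy^j=8-14y+7y^3-y^7$. Thus $\deg_M(\gamma_3^2)=8\cdot9-14\cdot4=16$. The vector $(1,3)$ is not contiguous, but no flat has size $2$, so $\deg_M(\gamma_1\gamma_3)=8\cdot3=24$.
\end{example}

Let $\chi_M(\lambda)=\sum_{S\subseteq E}(-1)^{|S|}\lambda^{r+1-\rk(S)}$ be the characteristic polynomial, and write $\chi_M(\lambda)/(\lambda-1)=\sum_{k=0}^r(-1)^k\mu^k(M)\lambda^{r-k}$.

\begin{corollary}\label{c:char}
For $0\leq k\leq r$, we have $\deg_M(\gamma_1^k\gamma_n^{r-k})=\mu^k(M)$.
\end{corollary}

\begin{proof}
Note that $\gamma_1=\delta_0$ and $\gamma_n=-\delta_n=-z_E$. Put $m=k$ and $y=0$ in Lemma~\ref{l:binomial}, multiply by $(-z_E)^{r-k}$, and apply Lemma~\ref{l:nested}. This gives
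\[(-1)^k\deg_M(\gamma_1^k\gamma_n^{r-k})=\sum_{\rk(S)>k}(-1)^{|S|-1}=\sum_{\rk(S)\leq k}(-1)^{|S|},\]
which is the coefficient of $\lambda^{r-k}$ in $\chi_M(\lambda)/(\lambda-1)$.
\end{proof}

\section{Descents and Valuativity}\label{s:descents}

We turn to arbitrary monomials in the $\delta_k$'s. Fix nonnegative integers $d_0,\dots,d_n$ with sum $r$, and put $D_k=d_0+\dots+d_k$. Let $\cS$ range over the chains of nonempty proper subsets of $E$, the empty chain included. Write $\cS(k)$ for the smallest member of $\cS\cup\{E\}$ having more than $k$ elements.

\begin{lemma}\label{l:chains}
We have
\[\delta_0^{d_0}\cdots\delta_n^{d_n}=\sum_{\cS}(-1)^{n-|\cS|}\,z_{\cS(0)}^{d_0}\cdots z_{\cS(n)}^{d_n}.\]
\end{lemma}

\begin{proof}
Expand both sides over $r$-tuples of flats, and fix a tuple whose flats form a chain. Renumber $E$ so that these flats are initial segments. Such a flat $F$ occurs in $\delta_k$ if and only if $k\in F$, and it occurs in $z_{\cS(k)}$ if and only if $\max\cS(k)\in F$. The chain of all nonempty proper initial segments therefore contributes the same coefficient as the left side. It remains to cancel the other chains in pairs having opposite signs and the same sequence $(\max\cS(k))_k$.

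We use the familiar merge--split involution. Regard $\cS$ as an ordered partition of $E$, and let $a$ be the largest element for which the partition does not end with the singleton blocks $\{a\},\{a+1\},\dots,\{n\}$. If $a$ is alone in its block, merge that block with the next one. Otherwise, split off $\{a\}$ and place it just before the rest of its block. This operation preserves $a$ and is an involution. It inserts or removes one member of $\cS$, and both that member and its successor in $\cS\cup\{E\}$ have maximum $a$. Hence no $\max\cS(k)$ changes.
\end{proof}

Let $\cP$ be the poset of nonempty proper subsets $S\subset E$ with $\rk(S)>D_{|S|-1}$. For a permutation $w$ of $E$, let $\Des(w)=\{i\mid w(i)>w(i+1)\}$ and $\des(w)=|\Des(w)|$, and set
\[I(w)=\{i\mid\{w(0),\dots,w(i)\}\in\cP\}.\]

\begin{theorem}\label{t:descents}
We have
\[\deg_M(\delta_0^{d_0}\cdots\delta_n^{d_n})=\sum_{\cS\subseteq\cP}(-1)^{n-r+|\cS|}=\sum_{w:\ \Des(w)=I(w)}(-1)^{n-r+\des(w)}.\]
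\end{theorem}

\begin{proof}
In the term of Lemma~\ref{l:chains} indexed by $\cS$, the factors indexed by subsets of a given $S\in\cS$ are the first $D_{|S|-1}$. By Lemma~\ref{l:nested}, the product has degree $(-1)^r$ if $\cS\subseteq\cP$ and degree $0$ otherwise. This proves the first equality.

Listing each block of $\cS$ in increasing order identifies chains with pairs $(w,J)$ such that $\Des(w)\subseteq J\subseteq\{0,\dots,n-1\}$. The members of the chain are the sets $\{w(0),\dots,w(i)\}$ for $i\in J$, so it lies in $\cP$ when $J\subseteq I(w)$. For fixed $w$, the sum of $(-1)^{|J|}$ over $\Des(w)\subseteq J\subseteq I(w)$ is $(-1)^{\des(w)}$ if $\Des(w)=I(w)$, and is $0$ otherwise.
\end{proof}

\begin{rem}
This is the descent formula of \cite[Section~6]{KK}. The partial sums $c_0+\dots+c_i$ used there equal $D_i+i+1-\rk(\{w(0),\dots,w(i)\})$, so $I(w)$ is the descent set prescribed there. The arXiv version states the formula for the classes $-\delta_k$, in which case a factor of $(-1)^r$ must be inserted. For instance, if $M=U_{2,2}$ and $(d_0,d_1)=(0,1)$, the sum is $-1$, while $-\delta_1=\gamma_1$ has degree $1$.
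\end{rem}

A function of matroids on $E$ is {\em valuative} if it respects every linear relation among the indicator functions of their base polytopes. As usual, we set $C_v(M)=0$ when $M$ has a loop.

\begin{corollary}\label{c:valuative}
The function $M\mapsto C_v(M)$ on matroids of rank $r+1$ on $E$ is valuative.
\end{corollary}

\begin{proof}
Since $\gamma_k=\delta_0+\dots+\delta_{k-1}$, it suffices to treat monomials in the $\delta_k$'s. For a fixed chain of subsets, the indicator of the condition that its members have prescribed ranks is valuative \cite{AFR,DF}. So the sum over chains in Theorem~\ref{t:descents} is valuative, and we need only check that it vanishes when $M$ has a loop $e$. In that case, $S\mapsto S\setminus e$ is an order-preserving self-map of $\cP$, and $S\supseteq S\setminus e\subseteq E\setminus e\in\cP$. Hence $\cP$ is contractible \cite[Section~10]{Bjorner}. The sum is its reduced Euler characteristic up to sign.
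\end{proof}

\section{Perfect Matroid Designs and Remixed Eulerian Numbers}\label{s:designs}

We first give a condition, for any matroid, under which only one term of the telescoping sum survives.

\begin{lemma}\label{l:lopsided}
Let $v\in\{1,\dots,n\}^r$. Suppose that for each nonempty proper flat $G$, at least $\rk(G)$ entries of $v$ are at most $|G|$. Then $C_v(M)=T_M(1,0)\,v_1\cdots v_r$.
\end{lemma}

\begin{proof}
Consider a chain of nonempty flats with largest member $G$, and let $1\leq k\leq|G|$. Apply \eqref{eq:T} with a set $T\subseteq G$ of size $k$ that is comparable with every member of the chain. We see that multiplying the monomial of the chain by $\gamma_k$ gives a combination of monomials of chains with one new member, strictly inside $G$. Such chains have at most $\rk(G)$ members. The hypothesis therefore gives
\[x_G\prod_{i:\,v_i\leq|G|}\gamma_{v_i}=0\]
for every nonempty proper flat $G$. Thus all summands of Proposition~\ref{p:telescope} with $j\geq1$ vanish, and $\gamma_v=v_1\cdots v_r\,\delta_0^r$. Now put $y=0$ in \eqref{eq:powers}.
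\end{proof}

Suppose from now on that $M$ is a {\em perfect matroid design}: all flats of rank $i$ have the same size $n_i$, for $0\leq i\leq r+1$. If $c_1+\dots+c_r=r$ and $c_1+\dots+c_i\geq i$ for all $i$, then Lemma~\ref{l:lopsided} gives
\begin{equation}\label{eq:lopsided}
\deg_M(\gamma_{n_1}^{c_1}\cdots\gamma_{n_r}^{c_r})=T_M(1,0)\,n_1^{c_1}\cdots n_r^{c_r}.
\end{equation}
To recover the form of the constant given in \cite{KK}, let $N_i$ be the number of rank $i$ flats in a rank $i+1$ flat. Weisner's theorem \cite[Sections~3.9--3.10]{Stanley} says that for any $e\in E$, the number $T_M(1,0)=|\chi_M(0)|$ is the sum of $T_{M|H}(1,0)$ over the hyperplanes $H$ not containing $e$. Averaging over $e$ and inducting on the rank, we get
\begin{equation}\label{eq:constant}
T_M(1,0)=\prod_{i=1}^rN_i\,\frac{n_{i+1}-n_i}{n_{i+1}}.
\end{equation}

\begin{lemma}\label{l:design}
For $1\leq i\leq r$, we have
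\[(n_{i+1}-n_{i-1})\gamma_{n_i}^2=(n_{i+1}-n_i)\gamma_{n_{i-1}}\gamma_{n_i}+(n_i-n_{i-1})\gamma_{n_i}\gamma_{n_{i+1}}.\]
\end{lemma}

\begin{proof}
The class $\delta_k$ changes only when $k$ reaches the size of a flat, so
\[\delta_{n_i}=\frac{\gamma_{n_{i+1}}-\gamma_{n_i}}{n_{i+1}-n_i},\qquad\delta_{n_i-1}=\frac{\gamma_{n_i}-\gamma_{n_{i-1}}}{n_i-n_{i-1}}.\]
Substitute these into Lemma~\ref{l:quadratic}.
\end{proof}

Write $(i)_q=1+q+\dots+q^{i-1}$. The {\em remixed Eulerian numbers} $A_c(q)$ of Nadeau--Tewari \cite[Section~2.2]{NT:remixed} are indexed by the $c\in\mathbb{Z}_{\geq0}^r$ with sum $r$. They are the polynomials satisfying $A_{\mathbf{1}}(q)=(1)_q\cdots(r)_q$ and
\begin{equation}\label{eq:remixed}
(q+1)A_c(q)=qA_{c-e_i+e_{i-1}}(q)+A_{c-e_i+e_{i+1}}(q)\qquad\text{if }c_i\geq2.
\end{equation}
Here the $e_i$ are the standard basis vectors, and terms involving $e_0$ or $e_{r+1}$ are omitted.

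\begin{theorem}\label{t:remixed}
Let $q$ be a prime power, and let $M=\PG(r,q)$ be the projective geometry of dimension $r$ over the field with $q$ elements. Then
\[\deg_M\bigl(\gamma_{(1)_q}^{c_1}\cdots\gamma_{(r)_q}^{c_r}\bigr)=q^{\binom{r+1}{2}}A_c(q).\]
\end{theorem}

\begin{proof}
Here $n_i=(i)_q$, $N_i=(i+1)_q$, and $n_{i+1}-n_i=q^i$. The two sides agree at $c=\mathbf{1}$ by \eqref{eq:lopsided} and \eqref{eq:constant}. By Lemma~\ref{l:design}, their difference $f(c)$ satisfies \eqref{eq:remixed}. Suppose $f\neq0$. Among the $c$ maximizing $|f(c)|$, choose one minimizing $\sum_iic_i$. Since $c\neq\mathbf{1}$, some $c_i\geq2$. Then \eqref{eq:remixed} forces $i>1$ and $|f(c-e_i+e_{i-1})|=|f(c)|$, contradicting the choice of $c$.
\end{proof}

\end{document}
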